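\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The optimal efficiency of patrolling a circular fence,\\ and sharper bounds for the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $k$ agents with maximum speeds $v_1,\dots,v_k$ must visit every point of a fence of length $L$ in every unit of time. The efficiency of their schedule is $L/\sum_i v_i$. For a circular fence on which all agents move clockwise, Haeupler, Kuhn, Martinsson, Petrova and Pfister showed that efficiency $\Omega(1/\log\log k)$ is always achievable. We determine the worst case, including the leading constant: it is
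\[\frac{1+o(1)}{\ln\log^*k},\]
where $\log^*$ is the iterated logarithm. In particular, no constant efficiency can be guaranteed. The harmonic speeds $1,1/2,\dots,1/k$, on the other hand, do achieve constant efficiency.

For a line fence, the same authors showed that the best efficiency of $k$ agents is $1-c_k/\sqrt k$ with $1-o(1)\le c_k\le3.5+o(1)$. We narrow this to $2-o(1)\le c_k\le2\sqrt3+o(1)$, and show that $2\sqrt3$ is optimal when all agents but one have the same speed. We also determine the optimal efficiency for every speed ratio exactly.
\end{abstract}

\section{Introduction}

In a patrolling problem, mobile agents have to keep revisiting all parts of an environment. The quality of a schedule is measured by the longest time for which some point is left alone. Such problems come from robotics \cite{chev}. When the agents have different speeds, they are difficult even in one dimension.

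\subsection{Fence Patrolling}

We study the problem of Czyzowicz, G\k{a}sieniec, Kosowski and Kranakis \cite{cgkk}: how long a fence can agents with maximum speeds $v_1,\dots,v_k$ patrol, if every point must be visited in every time interval of length one? The fence is a line segment or a circle. In one time unit the agents visit a total length of at most $V=\sum_iv_i$. Hence the \emph{efficiency} $L/V$ of a schedule for a fence of length $L$ is at most $1$.

Efficiency $1/2$ is reached by letting each agent go back and forth on its own piece of the fence. This is not allowed on the \emph{unidirectional} circle, where agents may wait but may never move backwards. There, every useful agent has to travel around the whole circle, and fast agents keep overtaking slow ones.

\subsection{Prior Work on Fence Patrolling}

\subsubsection{Prior Work on the Line Segment}

It was conjectured in \cite{cgkk} that efficiency $1/2$ cannot be exceeded. Kawamura and Kobayashi \cite{kk} refuted this, and efficiencies approaching $25/48$ and $2/3$ followed in \cite{dgt} and \cite{ks}. Haeupler et al.\ \cite{hkmpp} then reached $1-(3.5+o(1))/\sqrt k$, using $k-1$ agents of speed one and a single fast agent. They also proved
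\begin{equation}\label{eq:old}
L\le\sum_{i=1}^k\frac{v_i}{1+v_i/\max_jv_j},
\end{equation}
and derived from it the upper bound $1-1/(\sqrt k+1)$ on the efficiency. The most that \eqref{eq:old} can give in terms of $k$ is $1-(\sqrt2+o(1))/\sqrt k$.

\subsubsection{Prior Work on the Circle}

Let $v_1\ge\dots\ge v_k$. The \emph{runners strategy} of \cite{cgkk} sends the $r$ fastest agents around the circle, evenly spaced, at speed $v_r$. It patrols length $\max_rrv_r$. For the harmonic speeds $v_i=1/i$ this length is $1$, although $V\sim\ln k$. Slightly better schedules were found in \cite{dgt,ks}, and Kawamura and Soejima \cite{ks} conjectured that harmonic speeds can patrol arbitrarily long circles. Haeupler et al.\ \cite{hkmpp} proved this by showing that, for large $k$, any $k$ agents achieve efficiency $1/(33\ln\log_2k)$. To our knowledge this bound has not been improved, and it was not known whether a constant is always achievable.

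\section{Our Results}

Our main results, Theorems \ref{thm:cup} and \ref{thm:clow}, settle the worst-case efficiency on the unidirectional circle. We also improve both bounds for the line segment.

\subsection{Results for the Line Segment}

\begin{theorem}\label{thm:lup}
A schedule with $k$ agents on a line segment has efficiency at most
\begin{enumerate}
\item[(a)] $1-(2-o(1))/\sqrt k$ in general;
\item[(b)] $1-(2\sqrt3-o(1))/\sqrt k$ if $k-1$ of the agents have the same speed.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:llow}
On a line segment the following hold.
\begin{enumerate}
\item[(a)] One agent of speed $\sqrt{3k}$ and $k-1$ agents of speed one achieve efficiency $1-2\sqrt3/\sqrt k+O(1/k)$.
\item[(b)] For every $s\ge1$, the supremum of the efficiency over all schedules whose agents satisfy $v_{\max}/v_{\min}\le s$ equals $s/(s+1)$.
\end{enumerate}
\end{theorem}

Thus $2\sqrt3$ is the right constant for the kind of team used in \cite{hkmpp}. For arbitrary speeds we do not close the gap between $2$ and $2\sqrt3$.

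\subsection{Results for the Circle}

Let $\log^*k$ be the number of times $\log_2$ must be applied to $k$ to reach a value at most $1$. In the next two theorems, $C$ is an absolute constant and $k$ is sufficiently large.

\begin{theorem}\label{thm:cup}
There are speeds $v_1,\dots,v_k$ such that every unidirectional circle they patrol has length
\[L\le\frac{\sum_iv_i}{\ln\log^*k-C\ln\ln\log^*k}.\]
\end{theorem}

\begin{theorem}\label{thm:clow}
Any $k$ agents with speeds $v_1,\dots,v_k$ can patrol a unidirectional circle of length
\[L=\frac{\sum_iv_i}{\ln\log^*k+C\ln\ln\log^*k}.\]
\end{theorem}

The speeds in Theorem \ref{thm:cup} are very unevenly distributed. For harmonic speeds only a constant factor is lost.

\begin{theorem}\label{thm:harm}
The largest unidirectional circle that agents with speeds $1,1/2,\dots,1/k$ can patrol has length $\Theta(\log k)$.
\end{theorem}

Since $\max_rrv_r=1$ implies $V\le1+\ln k$, it follows that the approximation ratio of the runners strategy is $\Theta(\log k)$.

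\subsection{Organization}

Section \ref{sec:model} fixes the model. Sections \ref{sec:lup} and \ref{sec:llow} contain the impossibility results and the schedule for the line segment. Sections \ref{sec:cup} and \ref{sec:clow} do the same for the circle, and can be read directly after Section \ref{sec:model}.

\section{Fence Patrolling and Related Models}\label{sec:model}

We use the model of \cite{cgkk,hkmpp}.
\begin{itemize}
\item A \emph{team} $A$ is a finite set of agents, each with a positive maximum speed, which we simply call its speed. The sum of these speeds is the \emph{mass} $V(A)$.
\item A \emph{schedule} gives each agent of speed $v$ a $v$-Lipschitz trajectory, defined for $t\ge0$. On the segment it takes values in $[0,L]$. On the unidirectional circle it is a non-decreasing real function, read modulo $L$.
\item The team \emph{patrols} the fence if, under some schedule, every point is visited during every closed time interval of length one.
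\end{itemize}

Multiplying all speeds and $L$ by the same factor changes nothing. A team that patrols a fence also patrols every shorter one. The set of points visited during a bounded closed time interval is closed. On the segment we let time range over $\R$; such a schedule is obtained as a limit of time shifts, by the Arzel\`a--Ascoli theorem.

Runners with constant speeds are studied in \cite{dt}. The variant in which only one point has to be guarded was introduced in \cite{ks}; see \cite{kk26} for recent progress.

\section{Impossibility Results for the Line Segment: Proof of Theorem \ref{thm:lup}}\label{sec:lup}

We first restate the argument by which \cite{hkmpp} proves \eqref{eq:old}. Fix a patrolling schedule and let $W_t=[t-\frac12,t+\frac12]$. A \emph{state} is a triple $(A,x,t)$ such that all agents of $A$ stay at or to the left of $x$ during $W_t$.

If $x<L$, the other agents visit all of $(x,L]$ during $W_t$, so some $a\notin A$ visits $x$. Let $v$ be its speed and let $0\le\delta\le\frac12$. Move $t$ by $\delta$ towards the time of this visit, stopping if that time is reached, and call the result $t'$. During $W_{t'}$, agent $a$ does not pass $x+(1-\delta)v$, and an agent of $A$ with speed at most $\sigma$ does not pass $x+\delta\sigma$.

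A \emph{plain step} takes $\delta=0$ and leads to $(A\cup\{a\},x+v,t)$. For $\sigma\ge v$, a \emph{$\sigma$-step} takes $\delta=v/(v+\sigma)$ and leads to $(A\cup\{a\},x+\frac{v\sigma}{v+\sigma},t')$. This is again a state if all speeds in $A$ are at most $\sigma$. Let $s$ be the largest speed and $w_i=v_is/(v_i+s)$. Repeating $s$-steps shows that
\begin{equation}\label{eq:walk}
L-x\le\sum_{i\notin A}w_i\qquad\text{for every state }(A,x,t).
\end{equation}
The mirror image holds too. For $A=\emptyset$ and $x=0$ this is \eqref{eq:old}.

\begin{proof}[\bf Proof of Theorem \ref{thm:lup}(a)]
Scale so that $V=k$. Put $q=\sqrt k$ and $\Lambda=V-L$, and assume $\Lambda\le2q$. By Cauchy--Schwarz, every set $B$ of agents of mass $k-o(k)$ satisfies
\begin{equation}\label{eq:cs}
\sum_{i\in B}\frac{v_i^2}{v_i+\sigma}\ge(1-o(1))\frac k{1+\sigma}\qquad(\sigma>0).
\end{equation}
As $\Lambda\ge\sum_iv_i^2/(v_i+s)\ge s/2$, we get $s=\Theta(q)$ and $\sum_iv_i^2=O(k)$. Let $f$ and $f'$ be the two fastest agents, with speeds $s\ge s'$. Fix $\eps>0$, on which implied constants may depend. Set $\sigma=\min(s,s'+\eps q)$ and $M=k^{3/4}$.

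\emph{Case 1: $|f(t)-f(t')|\le\sigma|t-t'|+M$ for all $t,t'$.} We walk from $(\emptyset,0,0)$ until $x\ge L$. Use $\sigma$-steps until $f$ is the new agent, and add $f$ by an $s$-step. Then use plain steps until $x$ has grown by a further $M+s$, except that $f'$ is added by an $s$-step if it turns up. After that, return to $\sigma$-steps.

These last steps lead to states. Indeed, time changes by at most $\frac12$ during the middle phase, and afterwards $x$ grows by at least $\sigma$ times the change in $t$, so $f$ never catches up. The agents of the middle phase have mass $o(k)$. Comparing each agent's speed with the length of its step, and using \eqref{eq:cs}, gives
\[\Lambda\ge\frac s2+\frac{s'^2}{s+s'}+(1-o(1))\frac k{1+\sigma}.\]
The first two terms sum to at least $s'\ge\sigma-\eps q$. Hence $\Lambda\ge(2-\eps-o(1))q$.

\emph{Case 2: otherwise.} Now $\sigma=s'+\eps q$. By symmetry, $g(t)=f(t)-s't$ grows by some $\Gamma\ge\eps q(t_2-t_1)+M$ over an interval $[t_1,t_2]$. We look for a point that $f$ crosses almost alone.

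For $0\le j\le J=\lfloor\Gamma/2s\rfloor$, let $\theta_j$ be the first time $t\ge t_1$ with $g(t)=g(t_1)+2sj$. We have $J=\Omega(k^{1/4})$, $\theta_{j+1}-\theta_j\ge2$ and $t_2-t_1=O(J)$. So at least half of the intervals $I_j=[\theta_j-\frac12,\theta_{j+1}+\frac12]$ have length $O(1)$, and we consider only these. Let $X_j=[f(\theta_j)+\frac s2,f(\theta_j)+\frac{3s}2]$.

If an agent $a\ne f$ is in $X_j$ at a time $t\in I_j$, then $a(t)-s't=g(t_1)+2sj+O(q)$. Since $a(t)-s't$ is non-increasing, this happens for only $O(1)$ indices $j$. Only $O(k^{0.2})$ agents are faster than $k^{0.4}$. We can therefore choose $j$ such that, apart from $f$, only agents of speed at most $k^{0.4}$ visit $X_j$ during $I_j$.

These slow visitors stay in an interval of length $O(q)$ during $I_j$. The rest of the fence is covered by the other agents, so the slow visitors have mass at most $\Lambda+O(q)=O(q)$. Each of them visits an $o(1)$ fraction of $X_j$. Hence for some $x\in X_j$, the agents other than $f$ that visit $x$ during $I_j$ have mass $o(q)$.

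Apply \eqref{eq:walk} to the agents staying left of $x$ during $W_{\theta_j}$, apply its mirror image to those staying right of $x$ during $W_{\theta_{j+1}}$, and add. The agent $f$ appears in neither sum, and an agent not visiting $x$ during $I_j$ appears in only one. Thus $L\le\sum_{i\ne f}w_i+o(q)$, and
\[\Lambda\ge s+(1-o(1))\frac k{1+s}-o(q)\ge(2-o(1))q.\]
As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lup}(b)]
Let there be $n=k-1$ agents of speed one and an agent $f$ of speed $s$. Put $q=\sqrt n$ and $D=n-L$. We may assume that the efficiency is at least $1-4/q$. Then \eqref{eq:old} gives $s=\Theta(q)$ and $D=O(q)$. It suffices to show $D\ge3n/s-o(q)$, since then $V-L=s+D\ge(2\sqrt3-o(1))q$.

Relabel the slow agents whenever they cross, so that $a_1\le\dots\le a_n$, and put $y_i(t)=i-a_i(t)$. During $W_t$ a slow agent covers length at most $1$ and stays within $\frac12$ of its position at time $t$. Counting the agents available for a stretch of fence gives the first two facts below. The third is \eqref{eq:walk}.
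\begin{enumerate}
\item[(i)] $|y_i(t)|=O(q)$.
\item[(ii)] If $f$ stays right of $a_l(t)$ during $W_t$, then $0\le y_i(t)\le y_l(t)$ for all $i\le l$.
\item[(iii)] If $f$ stays left of $a_l(t)$ during $W_t$, then $y_l(t)\le D+\frac12-\frac{n-l}{s+1}$.
\end{enumerate}

The \emph{right walk} from $(i,t_0)$ starts in the state $(\{a_1,\dots,a_i\},a_i(t_0)+\frac12,t_0)$. It takes $1$-steps as long as $x<L$ and $f$ does not visit $x$ during $W_t$. Each step raises $x$ by $\frac12$ and changes $t$ by at most $\frac12$. If it is at time $t$ after $j$ steps, then
\begin{equation}\label{eq:free}
y_{i+j}(t)\ge y_i(t_0)+\tfrac{j-1}2.
\end{equation}
Its mirror image, the \emph{left walk}, gives $y_{i-j}(t)\le y_i(t_0)-\frac{j-1}2$. By (i), both walks halt after $O(q)$ steps. Taking $i=1$ and $i=n$, we see that $f$ comes within $O(q)$ of both ends of the fence in every time interval of length $Cq$, for a suitable constant $C$.

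Fix $t_0$ with $f(t_0)\ge L-O(q)$, and let $i=\lfloor n^{0.6}\rfloor$. The agent $f$ stays right of $2n^{0.8}$ while $|t-t_0|\le n/s-o(q)$. So the left walk from $(i,t_0)$ runs for $2n/s-o(q)$ steps, and (ii) gives
\begin{equation}\label{eq:left}
y_i(t_0)\ge n/s-o(q).
\end{equation}

Within time $O(q)$ after $t_0$, the agent $f$ passes through $[n^{0.8},2n^{0.8}]$. By the pigeonhole principle this range contains an interval $[l-n^{0.7},l+n^{0.7}]$, with $l$ an integer, such that $f$ first reaches its right end at a time $t_+$ and its left end only $O(n^{0.4})$ later. Apply (iii) at the later time, use that $y_l$ is $1$-Lipschitz, and then apply (ii). This yields
\begin{equation}\label{eq:right}
y_{i'}(t)\le D-n/s+o(q)\qquad\text{for }i'\le n^{0.8}\text{ and }|t-t_+|\le\tfrac12.
\end{equation}
Reversing time gives $t_-<t_0$ with the same property.

The right walk from $(i,t_0)$ cannot halt while its time lies in $[t_-,t_+]$. So it comes within $\frac12$ of $t_-$ or $t_+$, which takes at least $2n/s-o(q)$ steps. Now \eqref{eq:free}, \eqref{eq:left} and \eqref{eq:right} give $D\ge3n/s-o(q)$.
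\end{proof}

\section{A Schedule for the Line Segment: Proof of Theorem \ref{thm:llow}}\label{sec:llow}

We use the schedule of \cite{hkmpp}, with its parameters left free and with several fast agents allowed.

\begin{proof}[\bf Proof of Theorem \ref{thm:llow}]
Fix $s>1$ and $h,L>0$, and let $\beta=s/(s+1)$.

\textsc{Slow agents:} For $0\le i\le(L+h)/\beta$, agent $i$ goes back and forth at speed one between $\beta i-h$ and $\beta i$. It is at $\beta i$ at the times $\beta i/s+2h\Z$. Instead of leaving the fence it waits at the end.

\textsc{Fast agents:} Cut the fence into $\lceil\frac{2L}{h(s-1)}\rceil$ pieces of length at most $h(s-1)/2$, each with an agent of speed $s$. This agent crosses its piece from left to right so as to pass $x$ at the times $x/s+2h\Z$ and $x/s+h+h/s+2h\Z$. Crossings start at least $h-h/s$ apart, which leaves enough time to return.

Fix $x$ and measure time from $x/s$, modulo $2h$. A slow agent with $d=\beta i-x\in[0,h]$ visits $x$ at the times $d(1+1/s)$ and $-d(1-1/s)$. A fast agent supplies the same visits for $d=0$ and $d=h$. Consecutive values of $d$ differ by at most $\beta$. Hence consecutive visits in the period $[-h+h/s,h+h/s]$ differ by at most $\beta(1+1/s)=1$.

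For (a), take $s=\sqrt{3k}$, $h=2L/(s-1)$ and $L=(k-2)s(s-1)/(s+1)^2=k-\sqrt{3k}+O(1)$. This uses one fast agent and at most $k-1$ slow ones. For (b), fix $s>1$, take $h=\sqrt L$ and let $L\to\infty$. The mass is $(1+1/s)L+O(\sqrt L)$. The case $s=1$ is the strategy of efficiency $1/2$, and the matching upper bound is \eqref{eq:old}.
\end{proof}

\section{An Impossibility Result for the Circle: Proof of Theorem \ref{thm:cup}}\label{sec:cup}

Our team consists of $n$ blocks of equal mass, each far slower and far larger than the one before. We add the blocks one at a time and follow the logarithm of the fraction of time for which a point remains unattended. A block of mass $\eps$ lowers this quantity by about $\eps$ at most. To do better, a block would have to gather many of its agents in one place and keep them moving. But their speeds are so different that they quickly drift apart.

\begin{proof}[\bf Proof of Theorem \ref{thm:cup}]
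Let $n=\lfloor(\log^*k-1)/3\rfloor$ and
\[\lambda=\ln n-3\ln\ln n,\qquad\eps=\lambda/n,\qquad\eta=2\lambda\eps.\]
Put $k_0=2^n$ and $k_r=2^{2^{k_{r-1}}}$. For $1\le r\le n$, \emph{block} $r$ has $k_r$ agents with speeds $\gamma_r/i$, $1\le i\le k_r$, where $\gamma_r$ is chosen to make its mass $\eps$. The blocks contain at most $2k_n$ agents, and $2k_n<k$ because $\log^*(2k_n)\le3n$. Add further agents of total mass at most $\eta$ to reach $k$ agents. The team has mass at least $\lambda$, so it suffices to show that it cannot patrol the circle of length $1$. Suppose that it can.

\medskip\noindent\textbf{The potential.}
For $0\le r\le n$ let $T_r=k_r^3$ and $h_r=1/T_r$. Cut the circle into \emph{$r$-cells} of length $h_r$, all starting from one uniformly random origin. Cut the time interval $[0,T_n]$ into unit \emph{slots}, and group these into \emph{$r$-windows} of $T_r$ consecutive slots. Cells of different levels are nested, and so are windows.

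A slot is \emph{$r$-free} at $x$ if, for every $1\le p\le r$, no agent of block $p$ meets the $p$-cell of $x$ during the slot. Let $u_r(x,W)$ be the fraction of slots of $W$ that are $r$-free at $x$. Define
\[\Phi_r=\E\ln\bigl(\eta+u_r(x,W)\bigr),\]
where $x$ is a uniform point and $W$ is a uniform $r$-window. Clearly $\Phi_0\ge0$. A point must be visited by one of the further agents in each of its $n$-free slots. Hence $\E u_n\le\eta$, and $\Phi_n\le\ln(2\eta)$ by concavity.

Fix $r\ge1$ and write $h=h_{r-1}$, $T=T_{r-1}$ and $\gamma=\gamma_r$. Let $a_1,a_2,\dots$ be the agents of block $r$, with speeds $v_i=\gamma/i$. Since $\sum_{i\le k_r}1/i\ge2^{k_{r-1}-1}\ge k_{r-1}^7$, we have
\begin{equation}\label{eq:slow}
\gamma T/h\le\eps/n,\qquad\text{and also}\qquad v_iT_n\ge1.
\end{equation}
Let $c$ be a uniform $(r-1)$-cell and $\omega$ a uniform $(r-1)$-window. Whether a slot is $(r-1)$-free is the same at all points of $c$. Let $u$ be the value of $u_{r-1}$ on $c$ and $\omega$, and put $b=\eta+u$. Let $d_i$ be the distance that $a_i$ travels inside $c$ during the $(r-1)$-free slots of $\omega$, divided by $hT$. Put $d=\sum_id_i$.

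\begin{claim}\label{cl:pot}
With $\kappa=\lambda/(\lambda-1)$,
\[\Phi_r\ge\Phi_{r-1}-\kappa\,\E\frac db-\frac{\kappa^2}{2\eta}\,\E\frac{d^2}b-\frac1n.\]
\end{claim}
\begin{proof}
Fix $c$ and an $r$-window $W$, and let a bar denote the average over $\omega\subseteq W$. For $x\in c$, let $D(x)$ be the fraction of slots of $W$ that are $(r-1)$-free at $x$ and in which block $r$ visits $x$. The mean of $D$ over $c$ is at most $\bar d$. All but finitely many points are never occupied at an integer time in $W$. Such a point is visited by $a_i$ in at most $v_iT_r+1$ slots of $W$. Hence $D(x)\le\eps+k_r/T_r\le2\eps$ almost everywhere.

Rounding the arcs visited by block $r$ in a slot to whole $r$-cells adds length at most $2k_rh_r$. So replacing $u_r(x,W)$ by $\bar u-D(x)\ge0$ changes $\Phi_r$ by at most $2k_rh_r/\eta\le1/n$. Next, $\bar b-D\ge\bar b(1-2\eps/\eta)=\bar b/\kappa$, which gives $\ln(\bar b-D)\ge\ln\bar b-\kappa D/\bar b$.

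Put $z=b/\bar b$, so that $\bar z=1$. The mean of $\ln(\bar b-D)$ over $c$ is at least $\ln\bar b-\kappa\bar d/\bar b$, which is the average over $\omega$ of
\[\ln b-\frac{\kappa d}b+\Bigl[(z-1-\ln z)-\frac{\kappa d}b(z-1)\Bigr].\]
Since $\max(z,1)\le b/\eta$, we have
\[z-1-\ln z\ge\frac{(z-1)^2}{2\max(z,1)}\ge\frac{\eta(z-1)^2}{2b}.\]
Completing the square shows that the bracket is at least $-\kappa^2d^2/(2\eta b)$. Take expectations.
\end{proof}

\begin{claim}\label{cl:mom}
$\E[d/b]\le(1+1/n)\eps$ and $\E[d^2/b]\le18\eps^2$.
\end{claim}
\begin{proof}
Let $\chi_j$ indicate that $a_j$ meets $c$ during $\omega$. There are $uT$ free slots, so $d_j/b\le v_j\chi_j/h$. As $c$ is a uniformly random arc of length $h$, \eqref{eq:slow} gives $\E\chi_j\le h+v_jT\le(1+1/n)h$. This proves the first bound.

For the second bound, let $\psi$ be the indicator function of $[-2h,2h]+\Z$. If $\chi_j=1$, then $\psi(a_i-a_j)=1$ whenever $a_i$ is in $c$ during $\omega$. There are $T_n/(hT)$ pairs $(c,\omega)$, so
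\[\E[d_i\chi_j]\le\frac1{T_n}\int_0^{T_n}\psi(a_i-a_j)\,a_i'\,dt.\]
Write $a_i'=(a_i-a_j)'+a_j'$. The first term contributes the integral of $\psi$ from the initial to the final value of $a_i-a_j$, which is at most $4h(v_iT_n+1)\le8hv_iT_n$. The second contributes at most $v_jT_n$. Hence $\E[d_id_j/b]\le8v_iv_j+v_j^2/h$. We use this for $i\le j$, together with $jv_j=\gamma\le\eps h$:
\[\E\frac{d^2}b\le2\sum_{i\le j}\Bigl(8v_iv_j+\frac{v_j^2}h\Bigr)\le16\eps^2+\frac{2\gamma\eps}h\le18\eps^2.\qedhere\]
\end{proof}

Summing the two claims over $r$, and using $n\eps^2/\eta=1/2$, we obtain
\[\ln\frac1{2\eta}\le\Phi_0-\Phi_n\le\kappa\lambda\Bigl(1+\frac1n\Bigr)+\frac92\kappa^2+1=\lambda+O(1).\]
As $\eta=2\lambda^2/n$, this says $\lambda\ge\ln n-2\ln\ln n-O(1)$, a contradiction for large $n$.
\end{proof}

\section{A Schedule for the Unidirectional Circle: Proof of Theorems \ref{thm:clow} and \ref{thm:harm}}\label{sec:clow}

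We work on the circle $[0,1)$. The $t$-th \emph{round} is the time interval $[\frac{t-1}2,\frac t2]$, for $t\ge1$. Every time interval of length one contains a round; a similar reduction appears in \cite{ks}. As in \cite{hkmpp}, we often round speeds down to powers of two. A team is \emph{dyadic} if all its speeds are powers of two, and a \emph{class} consists of all its agents of one speed. A class of mass $V$ patrols length $V$ by the runners strategy.

The construction gives different tasks to fast, slow and intermediate agents. The fast agents run at random, so that each point needs further help in only a $1/Q$ fraction of the rounds. The slow agents form convoys, so that at any time only a $1/Q$ fraction of the circle needs further help. Each intermediate agent can then do the work of about $Q$ agents. Iterating this gives constant efficiency for teams whose mass is well spread over their classes. Finally, we split an arbitrary team into about $\log^*k$ such teams.

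\subsection{Three Building Blocks}

A \emph{$(Q,T)$-system} is a sequence of non-decreasing step functions $\rho_\tau:[0,1)\to\{1,2,\dots\}$, $\tau\ge1$, such that
\[\rho_\tau(x)<\rho_{\tau+1}(x)\quad\text{and}\quad|\rho_\tau(x)-Q\tau|\le T\qquad\text{for all }x,\tau.\]
Its \emph{requests} are the pairs $(x,\rho_\tau(x))$. A request $(x,t)$ is \emph{served} if an agent visits $x$ in round $t$.

The first lemma develops the random offsets of \cite{hkmpp}. It uses McDiarmid's inequality \cite{mcd}: if $Z$ is a function of $M$ independent variables, and changing any one of them changes $Z$ by at most $c$, then $\Pr[Z\ge\E Z+y]\le\exp(-2y^2/(Mc^2))$ for $y>0$.

\begin{lemma}\label{lem:fast}
Let $Q$ be a sufficiently large integer, and let $F$ be a team with speeds in $[v,1]$ and mass at least $\lambda=\ln Q+2\ln\ln Q$. There are a schedule for $F$ and a $(Q,Q^5/v)$-system such that the circle is patrolled as soon as further agents serve all requests.
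\end{lemma}
\begin{proof}
Discard agents until $\lambda\le V(F)\le\lambda+1$. Put $K=\lceil\ln Q\rceil$, $N=\lceil K/v\rceil$, $P=Q^4N$ and $w=P/Q$. Note that $P\le Q^5/v$. Cut the circle into $N$ equal cells, ordered from $0$ to $1$.

The schedule has a period of $P$ rounds, and we extend it to negative times. Agent $i$ divides the period into $E_i=\lfloor v_iP/(2K+2)\rfloor\ge K$ equal \emph{stages}, and picks independent uniform points $\xi_{i,e}$ for $e\in\Z/E_i\Z$. In stage $e$ it starts at $\xi_{i,e}$, runs $K$ full laps and continues to $\xi_{i,e+1}$, at constant speed. This speed lies between $(1-2/K)v_i$ and $v_i$. By rotational symmetry, the agent's position at any fixed time is uniform.

For round $t$, consider the $K$ time intervals $[\frac t2-1+\frac l{2K},\frac t2+\frac{l-1}{2K}]$ with $1\le l\le K$. Every unit interval that contains round $t$ contains one of them. For a cell $c$, call $(c,t)$ \emph{bad} if during one of these intervals no agent traverses all of $c$. It suffices to find a system in which $(x,t)$ is a request whenever $x\in c$ and $(c,t)$ is bad.

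During one such interval, agent $i$ travels at least $(1-3/K)v_i$, while cells have length at most $v_i/K$. So it traverses $c$ with probability at least $(1-4/K)v_i$, independently of the others. Therefore
\[\Pr[(c,t)\text{ is bad}]\le Ke^{-(1-4/K)\lambda}\le\frac1{2Q}.\]

Fix a sequence of cells $c_1\ge c_2\ge\dots\ge c_P$, and let $Z$ count the $t$ for which $(c_t,t)$ is bad. Changing one $\xi_{i,e}$ alters two stages per period, and only three periods are relevant. Cut the old and new versions of these stages at the point $0$, obtaining $O(K)$ forward runs. The status of $(c_t,t)$ can change only if one of these runs is in $c_t$ at a time within $1$ of $t/2$. A run moves forward and spends time at most $1$ in each cell, whereas $c_t$ is non-increasing. So each run affects at most $7$ values of $t$, and $Z$ changes by $O(K)$.

There are at most $P$ variables, so $\Pr[Z>w]\le\exp(-\Omega(Q^2N/K^2))$. The number of sequences is at most $\binom{P+N}N\le Q^{5N}$. We may thus fix a schedule in which $Z\le w$ for every sequence.

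We finish with a chain decomposition, as in Dilworth's theorem. For $0\le t\le P$, let $g(c,t)$ be the largest number of bad pairs $(c_j,j)$ along a sequence $c_1\ge\dots\ge c_t\ge c$. Let $g'(c,t)=\max(g(c,t),w-P+t)$. Then $g'$ is non-increasing in $c$. As $t$ goes from $0$ to $P$, it rises from $0$ to $w$ in steps of $0$ or $1$, and it rises at every $t$ for which $(c,t)$ is bad. For $x\in c$ and $1\le\tau\le w$, let $\rho_\tau(x)$ be the first $t$ with $g'(c,t)=\tau$. Extend this by $\rho_{\tau+w}=\rho_\tau+P$. The result is a $(Q,P)$-system with the required property.
\end{proof}

The next lemma turns a schedule for a short circle into one that serves requests.

\begin{lemma}\label{lem:mid}
Fix a $(Q,T)$-system with $Q\ge3$ and $T\ge1$. Let $B\subseteq[0,1)$ be a union of $b\ge1$ disjoint arcs $[x_j,x_j+\ell)$, where $x_1<\dots<x_b$. Suppose that a team $M$ with speeds at most $\ell/T$ patrols a circle of length $2\ell$. Then at most $3b+1/(Q\ell)$ copies of $M$ suffice to serve all requests $(x,t)$ with $x\in B$.
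\end{lemma}
\begin{proof}
Halving time and space gives a schedule in which $M$ visits every point of a circle of length $\ell$ in every round. Let each trajectory $a$ start in $[0,\ell)$. For every $\tau$, the half-open arcs $[a(\frac{\tau-1}2),a(\frac\tau2))$, $a\in M$, also cover this circle, because finitely many closed arcs covering a circle contain a right neighbourhood of each point.

Fix $a\in M$, of speed $v$. For a real number $z$, let $\tau(z)$ be the index with $a(\frac{\tau-1}2)\le z<a(\frac\tau2)$, if there is one. For $1\le j\le b$ and integers $r\ge0$, \emph{job} $(j,r)$ is the following task: for each $y\in[0,\ell)$ for which $\tau=\tau(r\ell+y)$ is defined, visit $x_j+y$ in round $\rho_\tau(x_j+y)$. The jobs of all $a\in M$ together serve all requests in $B$.

The round prescribed by a job is non-decreasing in $y$, and it increases strictly whenever $\tau$ does. So each round is assigned an interval of length at most $v/2$, and one agent of speed $v$ can carry out the job.

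Let $d_j=x_{j+1}-x_j$, where $x_{b+1}=x_1+1$, and let $g_j=2+\lceil d_j/(Q\ell)\rceil$. After job $(j,r)$, the agent walks on and does job $(j+1,r+g_j)$, with $j+1$ taken modulo $b$. If $\tau$ occurs in the former job and $\tau'$ in the latter, then $\tau'-\tau\ge2(g_j-1)\ell/v-1$. The number of rounds strictly between the two jobs is therefore at least
\[Q(\tau'-\tau)-2T-1\ge\frac{2d_j}v+\frac{2Q\ell}v-Q-2T-1\ge\frac{2d_j}v,\]
using $\ell/v\ge T$. This is enough time for the walk. New agents are needed only for the jobs without a predecessor, and there are $\sum_jg_j\le3b+1/(Q\ell)$ of these.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $S$ be a dyadic team of mass at least $6Q$, where $Q\ge1$, with at most $m$ classes, each of mass less than $1$. Cut the circle into $N\ge8m^4$ equal cells. Cut time into \emph{epochs} of integer length $E$, and suppose that all speeds in $S$ are at most $1/(NE)$. Then $S$ has a schedule such that in each epoch all but at most $N/Q$ cells are \emph{guarded}, meaning that each of their points is visited in every round of the epoch.
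\end{lemma}
\begin{proof}
Let class $j\le m$ have $n_j$ agents of speed $v_j$, and mass $V_j$. It forms $p_j=m^3+j$ evenly spaced convoys. Each convoy consists of $\lfloor n_j/p_j\rfloor$ agents at spacing $v_j/2$, moving at full speed. In each round a convoy visits an arc of length at least $V_j/(2p_j)-v_j/2$, and during an epoch this arc moves by at most $1/N$.

Fix an epoch and put $\delta_j=V_j/2-1/m$. We ignore classes with $\delta_j\le0$. The guarded cells contain $p_j$ evenly spaced arcs of length $V_j/(2p_j)-4/N\ge\delta_j/p_j$. So they contain a set $G_j=\{x:p_jx\bmod1\in I_j\}$, where $I_j$ is an arc of length $\delta_j$.

Let $x$ be uniform and $i\ne j$. Given $p_ix\bmod1$, the point $p_jx\bmod1$ is uniform on $p_i/\gcd(p_i,p_j)\ge m^2$ evenly spaced points. Hence $\Pr[x\in G_i\cap G_j]\le\delta_i(\delta_j+m^{-2})$. The number of sets $G_j$ containing $x$ thus has mean $\mu\ge3Q-1\ge2Q$ and variance at most $2\mu$. By Chebyshev's inequality it is zero with probability at most $2/\mu\le1/Q$.
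\end{proof}

\subsection{Constant Efficiency for Balanced Teams}

Call a dyadic team \emph{balanced} if, for some $m\ge2$, it has at most $m$ classes and each class carries at most a fraction $(\log_2m)^{-3}$ of its mass.

\begin{lemma}\label{lem:bal}
There is a constant $C_0\ge1$ such that every balanced team $A$ patrols length $V(A)/C_0$.
\end{lemma}

We prove this by repeating the following step, in which $V_0$ is a large absolute constant.

\begin{claim}\label{cl:amp}
Let $A$ be a dyadic team of mass $V\ge V_0$ with at most $m$ classes. Suppose that each class has mass less than $1$ and at most $\theta V$, where $\theta\le1/(100\log_2m)$. Then there is a dyadic team $A'$ of mass $V'\ge V^{3/2}$, with at most $m$ classes, each of mass at most $2\theta V'$, such that if $A'$ patrols the unit circle then so does $A$.
\end{claim}
\begin{proof}
Note that $m>V$. Let $Q=\lfloor V/50\rfloor$, and let $N$ be the power of two in $[8m^4,16m^4)$. Form $F$ from the fastest classes so that $Q\le V(F)<Q+1$. Form $S$ from the slowest classes so that $6Q\le V(S)<6Q+1$. Let $v_F$ be the smallest speed in $F$, let $v_S$ be the largest speed in $S$, and put $T=Q^5/v_F$.

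Call an agent \emph{intermediate} if its speed lies in $[Nv_S,1/(NT)]$. Apart from $F$ and $S$, this excludes at most $\log_2(NQ^5)+\log_2N\le14\log_2m$ classes. So the intermediate agents have mass at least $V-(7Q+2)-0.14V\ge2V/3$.

Split them into $G=2\lfloor4N/Q\rfloor$ identical teams, discarding fewer than $G$ agents from each class. The discarded mass is at most $2G/(NT)\le1$. Each resulting team $M$ therefore has $V(M)\ge V/(2G)$, and its classes have mass at most $\theta V/G\le2\theta V(M)$. Let $A'$ be $M$ with all speeds multiplied by $N/2$. Then
\[V'\ge\frac{VN}{4G}\ge\frac{VQ}{32}\ge V^{3/2}.\]

Suppose that $A'$ patrols the unit circle, so that $M$ patrols length $2/N$. Schedule $F$ by Lemma \ref{lem:fast}, obtaining a $(Q,T)$-system. Schedule $S$ by Lemma \ref{lem:slow}, with epochs of length $E=1/(Nv_S)$. In each epoch, $S$ serves the requests in all but at most $N/Q$ cells. By Lemma \ref{lem:mid} with $\ell=1/N$, there is a schedule in which $G/2$ copies of $M$ serve all requests in the remaining cells, and we follow it during this epoch.

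Half of our $G$ copies do this in the even epochs and the other half in the odd ones. Intermediate agents have speed at least $1/E$, so they can reach their next starting positions during the epoch in between. All requests are served, and $A$ patrols the circle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bal}]
Scale by a power of two so that $V_0\le V(A)<2V_0$. Apply Claim \ref{cl:amp} repeatedly until some class has mass at least $1$; such a class patrols the unit circle alone. Suppose that this has not happened after $j$ applications. Then the current mass $V$ satisfies $\max(V_0,2^{(3/2)^j})\le V<m$. This bounds $j$, and it gives $2^j\le(\log_2m)^{1.71}$. The current value of $\theta$ is at most $2^j(\log_2m)^{-3}\le1/(100\log_2m)$, so the claim applies again. The lemma follows with $C_0=2V_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:harm}]
Round the speeds down to powers of two. There are at most $\log_2k+2$ classes, each of mass at most $1$, and the total mass is $\Theta(\log k)$. For large $k$ this team is balanced, so Lemma \ref{lem:bal} applies. The upper bound is $L\le\sum_{i\le k}1/i$.
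\end{proof}

\subsection{Arbitrary Teams}

We first record a crude bound.

\begin{lemma}\label{lem:crude}
There is a constant $C_1$ such that every dyadic team with $m$ classes and mass at least $C_1\log_2(2m)$ patrols the unit circle.
\end{lemma}
\begin{proof}
We may assume that all classes have mass less than $1$. Those of mass below $1/m$ contribute at most $1$ in total. The masses of the others fall into at most $\log_2(2m)$ ranges $[2^{-j-1},2^{-j})$. So the classes in some range form a team of mass at least $C_1-1$. It has $m'\ge C_1-1$ classes, each carrying at most a fraction $2/m'$ of its mass. For large $C_1$ it is balanced, and Lemma \ref{lem:bal} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:clow}]
Let $n=\log^*k$. By scaling, it suffices to show that $k$ agents of mass $\ln n+C\ln\ln n$ patrol the unit circle. We may assume that all speeds are at most $1$. Put
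\[y_0=(\log_2n)^4,\qquad y_{r+1}=2^{y_r^{1/4}},\qquad Q=\lceil2C_0ny_0\rceil,\qquad C_2=2C_0+4.\]
Then $\lambda=\ln Q+2\ln\ln Q=\ln n+O(\ln\ln n)$. For large $n$ the sequence $y_r$ increases and satisfies $y_{r+2}\ge2^{y_r}$, so $y_{2n}\ge k$.

Form $F$ from the fastest agents so that $\lambda\le V(F)\le\lambda+1$, and let $v$ be its smallest speed. Lemma \ref{lem:fast} provides a $(Q,T)$-system with $T=Q^5/v$. The remaining agents have to serve its requests.

Round their speeds down to powers of two, which loses at most half of their mass. At most $6\log_2Q+1$ classes are faster than $v/Q^6$. By Lemma \ref{lem:crude}, these classes either patrol the circle alone, in which case we are done, or have mass $O(\ln\ln n)$. We discard them. If $C$ is large enough, the rest still has mass at least $4C_2+1$. Split it into four identical teams, discarding at most three agents per class and hence mass at most $6v/Q^6$. Let $R$ be one of these teams, trimmed so that $C_2-1\le V(R)\le C_2$.

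We divide $R$ into \emph{parts}. Each class of mass greater than $1/(ny_0)$ is a part of its own. For $0\le r<2n$, the part $R_r$ consists of the classes with mass in $(\frac1{ny_{r+1}},\frac1{ny_r}]$. The classes left over have mass at most $1/k$ each, hence at most $1$ in total. We discard them, together with every $R_r$ of mass less than $1/n$. The surviving parts have total mass at least $C_2-4=2C_0$.

A surviving part $R_r$ has at most $m=\lceil C_2ny_{r+1}\rceil$ classes, and $\log_2m\le3y_r^{1/4}$. Each of its classes carries at most a fraction $1/y_r\le(\log_2m)^{-3}$ of its mass, so $R_r$ is balanced. Therefore every surviving part $M$, whether a single class or not, patrols length $2\ell_M$, where
\[\ell_M=\min\Bigl(1,\frac{V(M)}{2C_0}\Bigr)\ge\frac1Q.\]
Its speeds are at most $v/Q^6\le\ell_M/T$. By Lemma \ref{lem:mid} with $b=1$, the four copies of $M$ can serve all requests in any one arc of length $\ell_M$ in $[0,1)$. Since $\sum_M\ell_M\ge1$, we can choose these arcs to cover the circle. All requests are then served, which completes the proof.
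\end{proof}

\end{document}
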